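\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tors}{\mathrm{tors}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title{Class invariants of torsion points on Fermat Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the Jacobian of a quotient of the Fermat curve of prime degree $p\geq 5$. We study the Galois module structure of the torsors obtained by dividing torsion points of $A$ by $1-\zeta_p$. Over the maximal order, we prove that this structure is trivial for every $p$, every base field and every torsion point. Over the Hopf order it is trivial for points of small order and, apart from two curves that we do not treat, for all torsion points when $p\geq 7$ is regular. For $p=5$ it can be non-trivial.
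\end{abstract}

\section{Introduction}

Taylor \cite{Ta} conjectured that dividing a torsion point on an elliptic curve with complex multiplication produces a trivial Galois module. For isogenies of degree prime to $6$ this was proved by Srivastav and Taylor \cite{ST}, and then without complex multiplication by Agboola \cite{Ag} and Pappas \cite{Pa}. The examples of \cite{Pa} and \cite{Gi} show that no such general statement should be expected in higher dimension. A positive result was nevertheless obtained by Cassou-Nogu\`es, Gillibert and Jehanne \cite{CGJ} for the Jacobian of $y^p=x(1-x)$. It assumes Vandiver's conjecture, it concerns a single base field, and it describes the Galois structure only after extension to the maximal order. In this paper we remove the first two restrictions, and we study how far the third can be removed.

\subsection{Class invariants of Fermat Jacobians}

Throughout, $p\geq5$ is a prime, $\zeta$ is a primitive $p$-th root of unity, $K=\Q(\zeta)$ and $\lambda=1-\zeta$. Let $a,b,c$ be integers prime to $p$ with $a+b+c=0$, and let $A$ be the Jacobian of the smooth projective model of
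$$
y^p=x^a(1-x)^b .
$$
It has dimension $(p-1)/2$, good reduction outside $p$, and complex multiplication by $\Z[\zeta]$ over $K$. The group $G=A[\lambda]$ has order $p$ and its points are rational over $K$.

By a \emph{field of good reduction} we mean a number field $L\supseteq K$ over which $A$ extends to an abelian scheme $\mathcal{A}/\OO_L$. For such a field let $\G=\mathcal{A}[\lambda]$, and let $\mathfrak{A}\subset L[G]$ be the Hopf order which represents the Cartier dual $\G^D$. The fibre of $\lambda$ above a point $P\in A(L)$ is a $\G$-torsor, whose affine algebra $\mathfrak{C}_P$ is a locally free $\mathfrak{A}$-module of rank one. The class-invariant homomorphism is
$$
\Psi_L:A(L)\longrightarrow \Cl(\mathfrak{A})=\Pic(\G^D),\qquad P\longmapsto(\mathfrak{C}_P)-(\mathfrak{C}_0).
$$
As in \cite{CGJ}, we write $\Phi_L$ for its composite with $\Cl(\mathfrak{A})\to\Cl(\mathfrak{M})$, where $\mathfrak{M}$ is the maximal order of $L[G]$. Thus $\ker\Psi_L\subseteq\ker\Phi_L$. Let $L(\lambda^{-1}P)$ be the field of definition of the points $Q$ with $\lambda Q=P$. By a criterion of Bouklou (see \cite[\S1.2]{CGJ}), $\Phi_L(P)$ vanishes exactly when this field is generated over $L$ by the $p$-th root of a unit.

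Put $F_0=K$ if $2^{p-1}\equiv1\bmod p^2$, and $F_0=K(2^{1/p})$ otherwise. Theorem~1.2 of \cite{CGJ} gives such a unit for every $P\in A(F_0)_{\tors}$, provided that $a=b=1$ and that $p$ does not divide the class number of $\Q(\zeta+\zeta^{-1})$. The $p$-primary part of $A(F_0)_\tors$ is $A[\lambda^3]$. We know of no later improvement of this result.

\subsection{Statement of the results}

Our first theorem settles the question over the maximal order.

\begin{thm}\label{thmA}
Let $L$ be any number field containing $K$, and let $P\in A(L)_\tors$. Then $L(\lambda^{-1}P)=L(u^{1/p})$ for some $u\in\OO_L^\times$. In particular, for every $p\geq5$ and every field of good reduction $L$,
$$
A(L)_\tors\subseteq\ker\Phi_L .
$$
\end{thm}

We now turn to $\Psi_L$ itself. We put $F=F_0(\sqrt\lambda)$.

\begin{thm}\label{thmB}
Let $p\geq5$ be any prime.
\begin{enumerate}
\item[(1)] For every field of good reduction $L$, the map $\Psi_L$ vanishes on $A(L)[\lambda^{(p-1)/2}]$. If $\mu_{p^2}\subset L$, it vanishes on $A(L)[p]$.
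\item[(2)] If $a=b=1$, then $F$ is a field of good reduction and
$$
A(F)_\tors\subseteq\ker\Psi_F .
$$
\end{enumerate}
\end{thm}

\begin{rmq}
\begin{enumerate}
\item For $P\in A[\lambda^{p-2}]$, Theorem~\ref{thmA} can also be deduced by Kummer theory from Greenberg's description of $K(A[p])$ \cite[Theorem~4]{Gr}, on which \cite{CGJ} relies. Its main content is the case of points of arbitrarily large order.
\item Adjoining $\sqrt\lambda$ corrects a slip in \cite[\S2.2]{CGJ}, where $F_0$ is stated to be a field of good reduction. By Lemma~\ref{reduction}, such a field has even ramification indices over $K$ above $p$. The statement of \cite{CGJ} about units, as recalled above, is not affected.
\end{enumerate}
\end{rmq}

The strongest statement one could hope for is that $\Psi_L$ kills all torsion points over all fields of good reduction. The next two theorems show that, for the curve of \cite{CGJ} and a regular prime $p$, this is true if and only if $p\neq5$.

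\begin{thm}\label{thmC}
Let $p\geq7$ be a regular prime. If $p=7$ or $13$, assume that $p\nmid a^2+ab+b^2$. Then, for every field of good reduction $L$,
$$
A(L)_\tors\subseteq\ker\Psi_L .
$$
\end{thm}

\begin{thm}\label{thmD}
Let $A$ be the Jacobian of $y^5=x(1-x)$ and let $P\in A(K)$ have annihilator $(\lambda^3)$. There are infinitely many fields of good reduction $L$, of degree $10$ over $K$, such that $\Psi_L(P)\neq0$.
\end{thm}

\begin{rmq}
\begin{enumerate}
\item The comparison of $\ker\Phi_L$ and $\ker\Psi_L$ is raised in \cite[Remark~1.3]{CGJ}. Proposition~\ref{criterion} describes the second kernel, and Theorem~\ref{thmD} shows that the two can differ on torsion points.
\item We do not know whether Theorem~\ref{thmC} holds for irregular primes, and we do not treat the two excluded curves.
\item Taylor's conjecture for elliptic curves assumes that the isogeny is prime to the number of roots of unity in the field of complex multiplication. Our $\lambda$ is not, so Theorem~\ref{thmD} says nothing about isogenies of that kind.
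\end{enumerate}
\end{rmq}

Theorem~\ref{thmA} is proved in Section~\ref{secmax}, from a congruence for Jacobi sums. In Section~\ref{sechopf} we show that the vanishing of $\Psi_L(P)$ amounts to a congruence on the unit $u$, and we obtain this congruence from norms in highly ramified extensions. Section~\ref{secfive} deals with $p=5$.

\section{Torsion points and the maximal order}\label{secmax}

\subsection{Division fields and Jacobi sums}

Let $\p=(\lambda)$, $\OO=\Z_p[\zeta]$ and $\Delta=\Gal(K/\Q)$. We write $\tau_t\in\Delta$ for $\zeta\mapsto\zeta^t$, and $\omega$ for the Teichm\"uller character. We fix $\varpi\in\OO$ with $\varpi^{p-1}=-p$, so that $\tau_t\varpi=\omega(t)\varpi$. Valuations above $p$ are denoted by $v$ and normalised by $v(\lambda)=1$. For real $s$, a congruence modulo $\lambda^s$ means that the difference has valuation at least $s$ at every prime above $p$. The absolute Galois group of $L$ is denoted by $\Gamma_L$.

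The Tate module $T_pA$ is free of rank one over $\OO$, so $\Gamma_K$ acts on it through a character $\chi:\Gamma_K\to\OO^\times$, unramified outside $\p$. For a prime $\q\neq\p$ of $K$, put
$$
J(\q)=-\sum_{x\in\OO_K/\q,\ x\neq0,1}\Big(\frac{x^a(1-x)^b}{\q}\Big)_p .
$$
We use the following classical facts (see \cite{We}, \cite{GR}, \cite{Gr}). The first holds after conjugating the action of $\Z[\zeta]$ if necessary, which does not change $G$.
\begin{itemize}
\item[(J1)] $\chi(\Frob_\q)=J(\q)$.
\item[(J2)] $J(\q)\overline{J(\q)}=\Nm\q$, $\ J(\q)\equiv1\bmod\lambda^3$, and $J(\tau\q)=\tau J(\q)$ for $\tau\in\Delta$.
\item[(J3)] $J(\q)$ generates $\q^\theta$, where $\theta=\sum_{t\in H}\tau_t^{-1}$ and $H$ is the set of $t\in\F_p^\times$ with $\{at/p\}+\{bt/p\}+\{ct/p\}=1$. This is a set of representatives of $\F_p^\times/\{\pm1\}$.
\end{itemize}
We define homomorphisms $\chi_i:\Gamma_K\to\Z_p$ by
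$$
\log\chi=\sum_{i=1}^{p-1}\chi_i\,\varpi^i .
$$
By (J2), $\chi\overline\chi$ is the cyclotomic character, and
\begin{equation}\label{equiv}
\chi_i(\tau\sigma\tau^{-1})=\omega^i(\tau)\chi_i(\sigma)\qquad(\tau\in\Gamma_\Q,\ \sigma\in\Gamma_K).
\end{equation}

Let $K_n=K(A[\lambda^n])$. By (J2), $K_3=K$. We say that a torsion point $P$ has \emph{exponent} $n$ if its $p$-primary component has annihilator $(\lambda^n)$. That component then generates $A[\lambda^n]$ over $\OO$. Since $\lambda$ is bijective on the torsion of order prime to $p$, a point $P\in A(L)$ of exponent $n$ satisfies
\begin{equation}\label{division}
K_n\subseteq L,\qquad L(\lambda^{-1}P)=LK_{n+1}.
\end{equation}

\subsection{The logarithm of a Jacobi sum}

Let $k\geq1$, and let $\xi$ be a root of unity with $\xi^{p^{k-1}}=\zeta$. For $\varepsilon\in\Q(\xi)^\times$ we denote by $[\varepsilon]:\Gamma_{\Q(\xi)}\to\Z/p^k\Z$ the Kummer character: $\sigma$ multiplies $\varepsilon^{1/p^k}$ by $\xi^{[\varepsilon](\sigma)}$.

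The next proposition is a version at finite level of a formula of Anderson, Coleman and Ihara--Kaneko--Yukinari (\cite{An}, \cite{Co}, \cite{IKY}; see also \cite{Mi}, \cite{Ku}). Our argument depends on the exact modulus, so we give a proof. The use of a logarithmic derivative comes from that circle of ideas.

\begin{prop}\label{logJ}
For $1\leq i\leq p-1$ there is a unit $\varepsilon$, which is a product of integer powers of $\xi$ and of the $1-\xi^t$ with $p\nmid t$, such that $\chi_i\equiv[\varepsilon]\bmod p^k$ on $\Gamma_{\Q(\xi)}$.
\end{prop}

\begin{proof}
For $t\in(\Z/p^k\Z)^\times$ put
$$
\varepsilon_t=(1-\xi^{-t/a})^a(1-\xi^{-t/b})^b(1-\xi^{-t/c})^c .
$$
This is a unit because $a+b+c=0$. We shall prove that, on $\Gamma_{\Q(\xi)}$,
\begin{equation}\label{formula}
\log\chi\equiv-p^k[\xi]+\sum_{t\in(\Z/p^k\Z)^\times}t^{-1}[\varepsilon_t]\,(\zeta^t-1)\mod p^k\lambda\OO .
\end{equation}
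The proposition follows by taking coordinates in the $\Z_p$-basis $\varpi,\dots,\varpi^{p-1}$ of $\lambda\OO$.

By Chebotarev's theorem it is enough to check \eqref{formula} on the Frobenius of a prime $\q$ of $\Q(\xi)$ whose norm is a prime number $q=1+fp^k$. Define $\iota:\F_q^\times\to\Z/p^k\Z$ by $x^f\equiv\xi^{\iota(x)}\bmod\q$. Then $[\varepsilon](\Frob_\q)=\iota(\varepsilon)$ for every unit $\varepsilon$, and the $p$-th power residue symbol of $x$ is $\zeta^{\iota(x)}$.

Let $\psi$ be a non-trivial additive character of $\F_q$. In $\Z[\mu_q][X]/(X^{p^k}-1)$ consider
$$
g=-\sum_{x\neq0}\psi(x)X^{\iota(x)},\qquad g^*=-\sum_{y\neq0}\psi(-y)X^{-\iota(y)},\qquad S=\sum_{t\bmod p^k}X^t .
$$
We have $g(1)=1$ and $gg^*=q-fS$, hence $g(g^*+fS)=q$. Now work modulo $p^k$, where the derivation $D=X\,d/dX$ is defined. There $g^{-1}=g^*+fS$, so $Dg/g$ differs from $g^*Dg$ by a scalar multiple of $S$. Setting $x=zy$, we find
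$$
g^*Dg=\sum_{z\neq0}X^{\iota(z)}\sum_{y\neq0}\iota(zy)\,\psi\big(y(z-1)\big).
$$
For $z\neq1$ the inner sum equals $\iota(1-z^{-1})+\sum_{y\neq0}\iota(y)\psi(y)$. There are $f$ elements $z$ with $\iota(z)=t$, and the product of the corresponding $1-z^{-1}$ is $1-\xi^{-t}$. Hence, for $t\neq0$, the coefficient of $X^t$ in $Dg/g$ is $\iota(1-\xi^{-t})+\kappa$, with $\kappa$ independent of $t$.

Put $\Theta=g(X^a)g(X^b)g(X^c)$. Changing $\psi$ multiplies $g$ by a power of $X$, and so leaves $\Theta$ unchanged. Thus $\Theta$ has coefficients in $\Z$. We have $\Theta(1)=1$, and the usual relations between Gauss and Jacobi sums give $\Theta(\zeta)=q\,\chi(\Frob_\q)$. For $p\nmid t$, the coefficient of $X^t$ in $D\Theta/\Theta$ is
$$
\iota(\varepsilon_t)+(a+b+c)\kappa=\iota(\varepsilon_t).
$$

Lift $\Theta$ to $\Z[X]$. It is a unit of $\Lambda=\Z_p[[X-1]]$, and $\Theta(X)^p\equiv\Theta(X^p)\bmod p$. Therefore
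$$
\mathcal{L}=\frac1p\log\frac{\Theta(X)^p}{\Theta(X^p)}
$$
belongs to $\Lambda$. It satisfies $\mathcal{L}(1)=0$, $\mathcal{L}(\zeta)=\log\Theta(\zeta)$ and $D\mathcal{L}=h(X)-h(X^p)$, where $h=D\Theta/\Theta$. Write $\mathcal{L}\equiv\sum_t\ell_tX^t$ modulo $X^{p^k}-1$. Comparing coefficients in the last identity gives $t\ell_t\equiv\iota(\varepsilon_t)\bmod p^k$ for $p\nmid t$. Consequently
$$
\log\Theta(\zeta)=\sum_{p\nmid t}\ell_t(\zeta^t-1)\equiv\sum_{p\nmid t}t^{-1}\iota(\varepsilon_t)(\zeta^t-1)\mod p^k\lambda\OO .
$$
Since $\log q\equiv p^kf\equiv p^k\iota(\xi)\bmod p^{k+1}$, this proves \eqref{formula}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

By \eqref{division} it suffices to find a unit $u$ of $K_n$ with $K_{n+1}=K_n(u^{1/p})$. We may assume that $n\geq3$. Write $n=(k-1)(p-1)+i$ with $1\leq i\leq p-1$.

On $\Gamma_{K_n}$ we have $\chi\equiv1\bmod\lambda^n$. The cyclotomic character $\chi\overline\chi$ takes its values in $\Z_p$, so it is congruent to $1$ modulo $p^k$ on this group. Thus $\xi\in K_n$, and Proposition~\ref{logJ} applies to all of $\Gamma_{K_n}$.

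The non-zero terms $\chi_j(\sigma)\varpi^j$ of $\log\chi(\sigma)$ have distinct valuations modulo $p-1$. Hence $\chi_i\equiv0\bmod p^{k-1}$ on $\Gamma_{K_n}$, and an element $\sigma\in\Gamma_{K_n}$ fixes $K_{n+1}$ if and only if $\chi_i(\sigma)\equiv0\bmod p^k$. Let $\varepsilon$ be the unit of Proposition~\ref{logJ}. The first property says that $u=\varepsilon^{1/p^{k-1}}$ lies in $K_n$. The second says that $K_{n+1}=K_n(u^{1/p})$. \qed

\section{Torsion points and the Hopf order}\label{sechopf}

\subsection{The kernel of $\Psi_L$}

Let $R$ be the ring of integers of a finite extension of $K_\p$. We identify $G$ with $\mu_p$ by sending a generator $\gamma$ to $\zeta$. We recall the description of the models of $\mu_p$ and of their torsors (\cite{TO}, \cite{Ro}, \cite{Ch}).
\begin{itemize}
\item Every finite flat model of $\mu_p$ over $R$ is the spectrum $\mathcal{H}_\nu$ of $R[(z-1)/\nu]$, where $z^p=1$ and $\nu$ divides $\lambda$. The number $v(\nu)$ is an invariant of the model.
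\item The dual of $\mathcal{H}_\nu$ is $\mathcal{H}_{\lambda/\nu}$. Its algebra is $R[\partial]$, where $\partial=\nu(\gamma-1)/\lambda$.
\item The $\mathcal{H}_\nu$-torsors are the spectra of the algebras $R[(z-1)/\nu]$, where $\gamma z=\zeta z$ and $z^p=u$ is a unit of $R$ with $u\equiv1\bmod\nu^p$.
\end{itemize}
An isomorphism between the generic fibres of two torsors extends over $R$, because the scheme of isomorphisms is finite.

\begin{lem}\label{reduction}
\begin{enumerate}
\item[(1)] Let $L$ be a field of good reduction. At each prime above $p$ we have $\G\simeq\mathcal{H}_\nu$ with $v(\nu)=1/2$.
\item[(2)] Let $a=b=1$. If all completions of $L\supseteq K$ above $p$ contain $2^{1/p}$ and $\sqrt\lambda$, then $L$ is a field of good reduction. This applies to $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The principal polarisation identifies the dual of $\lambda$ with $\overline\lambda$, which has the same kernel. So $\G$ is self-dual, as observed in \cite{CGJ}, and $v(\nu)=v(\lambda/\nu)$.

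(2) The curve is $(2x-1)^2=1-4y^p$. Substituting $y=4^{-1/p}(1+\lambda X)$ and $2x-1=\lambda^{p/2}Y$ gives an integral equation with reduction $Y^2=X-X^p$. So the curve has good reduction. If $2^{p-1}\equiv1\bmod p^2$, then $2$ is a $p$-th power in $\Q_p$; thus $F$ satisfies the hypothesis in all cases.
\end{proof}

The following criterion is in the spirit of the results of Childs \cite{Ch}.

\begin{prop}\label{criterion}
Let $L$ be a field of good reduction and let $P\in A(L)$. Then $\Psi_L(P)=0$ if and only if $L(\lambda^{-1}P)=L(u^{1/p})$ for some $u\in\OO_L^\times$ with $u\equiv1\bmod\lambda^{p/2}$.
\end{prop}

\begin{proof}
Let $R$ be a completion of $\OO_L$. Above $p$, write $\mathfrak{C}_P\otimes R=R[y]$ with $y=(z-1)/\nu$, as above. At the other primes, write $\mathfrak{C}_P\otimes R=R[z]$ with $\gamma z=\zeta z$ and $z^p\in R^\times$. We claim that
$$
e(z)=\lambda^{-(p-1)/2}(1+z+\dots+z^{p-1})
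$$
generates $\mathfrak{C}_P\otimes R$ over $\mathfrak{A}\otimes R$. This is clear away from $p$. Above $p$ we have
$$
e(z)=\lambda^{-(p-1)/2}\sum_{j=1}^{p}\binom pj(\nu y)^{j-1}.
$$
As $v(\nu)=1/2$, this is an integral polynomial in $y$ of degree $p-1$, whose leading coefficient is a unit. Moreover $\partial y=-1-\nu y$, and
$$
\partial(xx')=x\,\partial x'+x'\partial x+(\lambda/\nu)\,\partial x\,\partial x' .
$$
So $\partial$ acts as $-d/dy$ modulo the maximal ideal of $R$. The elements $\partial^je(z)$, $0\leq j<p$, therefore form a basis, which proves the claim.

Suppose that $u$ is as in the statement. After replacing $u$ by a suitable power, $\mathfrak{C}_P\otimes L=L[z]/(z^p-u)$ with $\gamma z=\zeta z$. This $z$ can be used at every prime, so $e(z)$ generates $\mathfrak{C}_P$. In particular $\mathfrak{C}_0$ is free, and $\Psi_L(P)=0$.

Conversely, suppose that $\Psi_L(P)=0$, so that $\mathfrak{C}_P$ is free. Write a generator as $\lambda^{-(p-1)/2}\sum_j z_j$ with $\gamma z_j=\zeta^jz_j$. Locally it equals $\alpha\,e(z)$ for a unit $\alpha$ of $\mathfrak{A}\otimes R$. Hence $z_j=\alpha_jz^j$, where $\alpha_j\in R^\times$ is the image of $\alpha$ under $\gamma\mapsto\zeta^j$. Above $p$ we have $\alpha_1\equiv\alpha_0\bmod\nu$, because $\alpha$ is a polynomial in $\partial$. The Kummer generator $u=(z_1/z_0)^p\in L$ is locally equal to $(\alpha_1/\alpha_0)^pz^p$. It is therefore a unit, and $u\equiv1\bmod\lambda^{p/2}$.
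\end{proof}

By \eqref{division}, the following property implies that $\Psi_L$ kills all points of exponent $n$, for all fields of good reduction $L$:
\begin{itemize}
\item[$(\mathrm{U}_n)$] $K_{n+1}=K_n(u^{1/p})$ for a unit $u$ of $K_n$ with $u\equiv1\bmod\lambda^{p/2}$.
\end{itemize}

\subsection{Norms and $p$-th powers}

For a finite extension $M$ of $K_\p$, let $v_M$ be its integer-valued valuation, and let $U_M^j$ be the group of units $x$ with $v_M(x-1)\geq j$. We call $v_M(x-1)$ the \emph{level} of $x$. When $M=K_\p$ we write $U^j$. We use the same notation for a number field with a single prime above $p$.

Let $M/B$ be a ramified cyclic extension of degree $p$ of such local fields, with generator $\sigma$ and ramification break $t$. We shall use the following standard facts (see \cite[Chapters IV, V, XV]{Se}).
\begin{itemize}
\item[(R1)] We have $t\leq v_M(\lambda)$. The operator $\sigma-1$ maps $M^\times$ into $U_M^t$ and $U_M^j$ into $U_M^{j+t}$. If $p\nmid j$, it maps elements of level $j$ to elements of level exactly $j+t$.
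\item[(R2)] The norm preserves the levels $j$ with $1\leq j<t$, and maps $U_M^t$ into $U_B^t$. The norm group contains $U_B^{t+1}$ but not $U_B^t$.
\item[(R3)] The $p$-th root of a unit of $B$ of level $j<p\,v_B(\lambda)$, with $p\nmid j$, generates such an extension, with $t=p\,v_B(\lambda)-j$.
\end{itemize}
The first part of the next lemma is the estimate which underlies the theory of the field of norms.

\begin{lem}\label{norm}
\begin{enumerate}
\item[(1)] For all $w\in M^\times$ we have $\Nm_{M/B}(w)/w^p\in U_M^{(p-1)t}$.
\item[(2)] Let $B=K_\p$ and $u\in U^l$, where $l\geq1$ and $l+t(p-1)/p\geq p/2$. Then $u\equiv x^p\bmod\lambda^{p/2}$ for some $x\in U^1_M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In $\Z[\sigma]$, the element $1+\sigma+\dots+\sigma^{p-1}-p$ is the sum of $(\sigma-1)^{p-1}$ and of a multiple of $p(\sigma-1)$. By (R1), the first term maps $M^\times$ into $U_M^{(p-1)t}$, and the second maps it into $(U_M^t)^p\subseteq U_M^{pt}$.

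(2) Let $\pi$ be a uniformiser of $M$. Write $u\equiv1+\sum_{j\geq l}c_j\Nm(\pi)^j\bmod p$, where the sum is finite and $c_j\in\Z$. Put $x=1+\sum c_j\pi^j$. Then $x^p\equiv1+\sum c_j\pi^{pj}\bmod p$, and by (1) we have $v(\Nm(\pi)^j-\pi^{pj})\geq l+t(p-1)/p$ for $j\geq l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{proofB}

For $3\leq n\leq p-1$, the proof of Theorem~\ref{thmA} (with $k=1$) gives $K_{n+1}=K_n(u_n^{1/p})$, where $u_n$ is a cyclotomic unit of $K$ with Kummer character $\chi_n\bmod p$. Replacing $u_n$ by $u_n^{1-p}$, we may assume that $u_n\in U^1$. By \eqref{equiv} and the equivariance of the Kummer pairing, the class of $u_n$ lies in the $\omega^{p-n}$-eigenspace of $K^\times/K^{\times p}$. Now $U^1/U^p$ is an $\F_p[\Delta]$-module, and $\Delta$ acts on its graded pieces $U^j/U^{j+1}$, $1\leq j\leq p-1$, through the distinct characters $\omega^j$. It follows that
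\begin{equation}\label{level}
u_n\text{ has level }p-n\text{ or lies in }U^p .
\end{equation}
Thus $(\mathrm{U}_n)$ holds for $n\leq(p-1)/2$, the case $n\leq2$ being trivial.

Each $u_n$ is also the norm of a cyclotomic unit $w$ of $\Q(\mu_{p^2})$. This extension of $K$ has break $p-1$, so Lemma~\ref{norm} gives
$$
v(u_n/w^p-1)\geq(p-1)^2/p\geq p/2 .
$$
If $\mu_{p^2}\subset L$, we apply Proposition~\ref{criterion} to $u_n/w^p$. This proves (1).

Let $a=b=1$. It is known that the $p$-primary part of $A(K)_\tors$ is $A[\lambda^3]$ (see \cite[\S2.3]{CGJ}, where this is quoted from Tzermias). So $K_4/K$ has degree $p$. It is unramified at $2$, hence $K_4\not\subseteq F$. All points of $A(F)_\tors$ therefore have exponent at most $3$, and (2) follows from (1) when $p\geq7$. The case $p=5$ is proved in Subsection~\ref{fiveF}. \qed

\subsection{The division fields for a regular prime}\label{regular}

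In the rest of this section $p$ is regular. Let $\mathcal{X}$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $\p$. The local reciprocity map $\rec:U^1\to\mathcal{X}$ is onto, and the ramification group $\mathcal{X}^s$ in the upper numbering is $\rec(U^{\lceil s\rceil})$ for $s>0$. Since $U^1=\mu_p\times U^2$ and $\zeta$ is a global unit, we have
\begin{equation}\label{U2}
\mathcal{X}=\rec(U^2).
\end{equation}

Extend $J$ multiplicatively, and let $x\in\OO_K$ with $x\equiv1\bmod\lambda^2$. By (J2) and (J3), $J((x))/x^\theta$ is a unit all of whose absolute values are $1$. It is a root of unity congruent to $1$ modulo $\lambda^2$, so it equals $1$. Artin reciprocity and continuity give $\chi(\rec x)=x^{-\theta}$ for all $x\in U^2$.

The logarithm is an isomorphism from $U^2$ onto $\bigoplus_{j=2}^p\Z_p\varpi^j$; let $\rho_2,\dots,\rho_p$ be its coordinates. Then
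\begin{equation}\label{beta}
\log\chi(\rec x)=-\sum_{j=2}^p\beta_j\rho_j(x)\varpi^j,\qquad\text{where }\ \beta_m=\sum_{t\in H}\omega(t)^{-m}.
\end{equation}
In particular $\rho_j$ factors through $\mathcal{X}$ when $\beta_j\neq0$. It then defines a $\Z_p$-extension of $K$, which is Galois over $\Q$.

Let $m\geq2$ with $\beta_m\neq0$, and write $m=j+k(p-1)$ with $2\leq j\leq p$. We denote by $E_m$ and $E'_m$ the layers of degree $p^{k+1}$ and $p^k$ of this $\Z_p$-extension. The coordinates $\rho_j$ split the filtration of $U^2$. Hence $E_m/K$ is totally ramified, with upper breaks $j,\,j+p-1,\dots,m$. For the same reason, the breaks of a compositum of such fields are the breaks of its factors, and the ramification filtration drops by a factor $p$ at each of them.

By \eqref{beta}, $K_n$ is the compositum of the fields $E_m$ with $m+v(\beta_m)<n$. We call an integer $r\geq2$ \emph{good} if $\beta_r$ is a unit. We have obtained:

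\begin{lem}\label{tower}
If $r$ is good and $r<n$, then $E_r\subseteq K_n$. If $K_{n+1}\neq K_n$, then $\beta_n\neq0$, the integer $m=n-v(\beta_n)$ is at least $2$, $E'_m\subseteq K_n$, and $K_{n+1}=K_nE_m$.
\end{lem}

\begin{lem}\label{hasse}
Let $K\subseteq B\subset M$ be subfields of some $K_n$, with $[M:B]=p$. Their class numbers are prime to $p$. If $u$ is a $p$-unit of $B$, then a power of $u$ with exponent prime to $p$ is the norm of a $p$-unit $w$ of $M$. If $u$ is a unit, so is $w$.
\end{lem}

\begin{proof}
These fields are $p$-extensions of $K$ ramified only at $\p$, so the first assertion is \cite[Theorem~10.4]{Wa}. Each has a single prime above $p$, which gives the last assertion.

The element $u$ is a local norm away from $p$, hence everywhere by the product formula. By Hasse's theorem $u=\Nm(x)$ for some $x\in M^\times$. The part of $(x)$ prime to $p$ has trivial norm, so it equals $\mathfrak{a}^{\sigma-1}$ for an ideal $\mathfrak{a}$ and a generator $\sigma$ of $\Gal(M/B)$. Let $h$ be the class number of $M$ and $\mathfrak{a}^h=(y)$. Then $w=x^h/y^{\sigma-1}$ is a $p$-unit of norm $u^h$.
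\end{proof}

It remains to show that there are enough good integers.

\begin{lem}\label{gaps}
Assume the hypotheses of Theorem~\ref{thmC}.
\begin{enumerate}
\item[(1)] If $n\geq p-1$ and $\beta_n\neq0$, there is a good $r<n$ with $r\geq n-(p-3)/2$ and $r\geq(p+3)/2$.
\item[(2)] Let $n$ be good, with $p/2<n\leq p-2$, and put $l=p-n$. There is a good $r<n$ such that $l+r(p-1)/p\geq p/2$, and such that the remainder of $l$ modulo $r$ is either $1$ or a positive even integer.
\end{enumerate}
\end{lem}

\begin{proof}
For even $m$ we have $\beta_m=0$, unless $p-1$ divides $m$, in which case $\beta_m=(p-1)/2$ and $m$ is good. For odd $j$ with $3\leq j\leq p-2$, the definition of $H$ gives
$$
\beta_j=-\big(\omega^j(a)+\omega^j(b)+\omega^j(c)\big)B_{1,\omega^{-j}} .
$$
The Bernoulli number is a unit, since $p$ is regular \cite[Corollary~5.15]{Wa}. So $j$ is good if and only if $p\nmid s_j$, where $s_j=a^j+b^j+c^j$. With $d=a^2+ab+b^2$, we have
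$$
s_3=3abc,\quad s_5=5abc\,d,\quad s_7=7abc\,d^2,\quad s_{p-2}\equiv-d/abc \bmod p .
$$
In particular $3$ is good. The sequence $s_1,s_3,s_5,\dots$ satisfies a linear recurrence of order three, whose roots $a^2,b^2,c^2$ are prime to $p$. It is not zero modulo $p$. Hence, among three consecutive odd integers in $[3,p-2]$, at least one is good.

\emph{Suppose that $p\geq17$.} By the above, if $n\geq5$ and $\beta_n\neq0$, there is a good $r$ with $n-6\leq r<n$. This proves (1). In (2), $n$ is odd and $l$ is even. If $n\geq(p+5)/2$, the same $r$ is odd and at least $l-1$, so the remainder is $1$ or $l$. Moreover
$$
l+r(p-1)/p>l+r-1\geq p-7\geq p/2 .
$$
Otherwise $l=(p-3)/2$ or $(p-1)/2$, and the required inequality holds for every $r\geq3$. If $3\nmid l$ we take $r=3$. If $3\mid l$, then $l=6k$ and $p=12k+1$. For $k\geq6$ we take a good $r$ among $2k+1$, $2k+3$, $2k+5$; the remainder is $l-2r$. The only regular prime left is $p=61$, with $n=31$ and $l=30$. If $p$ divided $d$, then $b/a$ and $c/a$ would be the two primitive cube roots of unity modulo $p$, and $31$ would not be good. So $7$ is good, and we take $r=7$.

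\emph{Suppose that $p\leq13$.} Then $p\nmid d$; for $p=11$ this is automatic, as $11\equiv2\bmod3$. The following classes modulo $p-1$ are good:
$$
0,1,3,5\ \ (p=7),\qquad 0,3,5,7,9\ \ (p=11),\qquad 0,3,5,7,11\ \ (p=13).
$$
Only the class $1$ for $p=7$ needs a comment. Modulo $7$ we have $\beta_1\equiv\sum_Ht^{-1}$ and $\beta_5\equiv\sum_Ht$. The only sets of representatives of $\F_7^\times/\{\pm1\}$ with sum zero are $\pm\{1,2,4\}$, and they are stable under inversion. So $\beta_1$ is a unit because $\beta_5$ is.

Let $r$ be the largest integer less than $n$ in the listed classes. Then $n-r$ is at most $2$, $3$, $4$ respectively, and $r\geq p-2$ if $n\geq p-1$. This gives (1). In (2), the possible triples $(p,l,r)$ are $(7,2,3)$, $(11,4,5)$, $(11,2,7)$, $(13,6,5)$, $(13,4,7)$ and $(13,2,7)$. They all satisfy the two conditions.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

We prove $(\mathrm{U}_n)$ for every $n$. We may assume that $K_{n+1}\neq K_n$ and, by Subsection~\ref{proofB}, that $n>p/2$. Let $m\leq n$ be the integer of Lemma~\ref{tower}.

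\medskip
\emph{First case: $n\geq p-1$.} Take $r$ as in Lemma~\ref{gaps}(1); note that $r\not\equiv m\bmod p-1$. Put $B=E'_mE'_r$ and $M=E'_mE_r$. These are subfields of $K_n$, and $[M:B]=p$.

The extension $E_m/E'_m$ is unramified outside $p$, and the class number of $E'_m$ is prime to $p$. So it has a Kummer generator $u$ which is a $p$-unit. By Lemma~\ref{hasse} we may assume that $u=\Nm_{M/B}(w)$ for a $p$-unit $w$ of $M$.

The upper breaks of $B/K$ are at most $n-p+1\leq r-(p+1)/2$. Hence $\Gal(M/B)$ is the last non-trivial ramification group of $\Gamma=\Gal(M/K)$, and the break of $M/B$ is
$$
t=\int_0^r[\Gamma:\Gamma^s]\,ds .
$$
The integrand equals $[B:K]$ for $s>r-(p+1)/2$. It is at least $[B:K]/p$ on the preceding interval of length one, which is contained in $[0,r]$. Lemma~\ref{norm}(1) now gives
$$
v\Big(\frac u{w^p}-1\Big)\geq\frac{(p-1)t}{[M:K]}\geq\frac{p-1}p\Big(\frac{p+1}2+\frac1p\Big)>\frac p2 .
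$$
The $p$-unit $u/w^p$ is therefore a unit, and it satisfies $(\mathrm{U}_n)$.

\medskip
\emph{Second case: $p/2<n\leq p-2$.} Here $m\geq2$ forces $n$ to be good. Take $l$ and $r$ as in Lemma~\ref{gaps}(2), and let $M=E_r\subseteq K_n$. This is an extension of $K$ of degree $p$ with break $r$; let $\sigma$ generate its Galois group.

We first construct a global unit $w$ of $M$ of level $l$. Let $l_0$ be the remainder of $l$ modulo $r$. The field $K$ contains a unit of level $l_0$. Indeed, if $l_0=1$ we take $\zeta$. If $l_0$ is even, the $\omega^{l_0}$-eigenspace of $\OO_K^\times/\OO_K^{\times p}$ is non-zero \cite[\S8.3]{Wa}. It injects into $U^1/U^p$ by Kummer's lemma \cite[Theorem~5.36]{Wa}, and we argue as for \eqref{level}. By Lemma~\ref{hasse}, a power of this unit with exponent prime to $p$ is the norm of a unit $w_0$ of $M$, which we may take in $U_M^1$. By (R2), $w_0$ has level $l_0$. Applying $(\sigma-1)^{(l-l_0)/r}$ to $w_0$ gives a unit $w$ of level $l$, by (R1).

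Lift $\Delta$ to a subgroup of $\Gal(M/\Q)$. The $p$-th power of a uniformiser of $M$ is a unit multiple of $\varpi$, so $\Delta$ acts on $U_M^j/U_M^{j+1}$ through $\omega^j$. The $\omega^l$-eigenspace of the $\F_p$-vector space $U^1_M/U^p_M$ is thus a line. Let $\epsilon\in\Z[\Delta]$ reduce modulo $p$ to the idempotent of $\omega^l$. Then $w^\epsilon$ has level $l$, so it spans this line.

By \eqref{level} and Lemma~\ref{norm}(2), we have $u_n\equiv x^p\bmod\lambda^{p/2}$ for a local unit $x\in U^1_M$. Choose $k\in\Z$ with $x^\epsilon\in w^{k\epsilon}U^p_M$. Then
$$
u_n^\epsilon\equiv(x^\epsilon)^p\equiv(w^{k\epsilon})^p\mod\lambda^{p/2}.
$$
Since $u_n^\epsilon\in u_nK^{\times p}$, the unit $u_n^\epsilon/(w^{k\epsilon})^p$ satisfies $(\mathrm{U}_n)$. \qed

\section{The prime $5$ and non-trivial Galois modules}\label{secfive}

In this section $p=5$ and $a=b=1$. We have $K_4=K(u^{1/5})\neq K$, where $u=u_3$. By \eqref{level} and Kummer's lemma, $u$ has level $2$ in $K_\p$. Since $2^4$ has level $4$, (R3) shows that $F_0=K(2^{1/5})$ is totally ramified at $\p$, with break $1$.

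\subsection{The field $F$}\label{fiveF}

We first complete the proof of Theorem~\ref{thmB}(2). Let $\mathfrak{P}$ be the prime of $F_0$ above $5$. We claim that the ray class group of $F_0$ modulo $\mathfrak{P}^3$ has order prime to $5$.

If not, it has a quotient of order $5$ on which $\Gal(F_0/K)$ acts trivially. The corresponding field $N$ is Galois of degree $25$ over $K$, hence abelian. The prime $2$ is inert in $K$, and its inertia field in $N$ is an extension of $K$ of degree $5$, distinct from $F_0$ and unramified outside $\p$. By \eqref{U2} this extension has a break $r\geq2$. So $N/F_0$ has break $1+5(r-1)\geq6$. This is impossible, as its conductor divides $\mathfrak{P}^3$. The claim follows.

Since $2+4/5\geq5/2$, Lemma~\ref{norm}(2) gives a local unit $x\in U^1_{F_0}$ with $u\equiv x^5\bmod\lambda^{5/2}$. By the claim, there is a global unit $w$ of $F_0$ with $w\equiv x\bmod\mathfrak{P}^3$. Then $u/w^5\equiv1\bmod\lambda^{5/2}$, and Proposition~\ref{criterion} shows that $\Psi_F$ kills the points of exponent $3$. \qed

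\subsection{Proof of Theorem~\ref{thmD}}

We construct fields with the same completion above $5$ as $F$, in which a reciprocity law prevents the existence of $w$.

Let $M=K_\p(2^{1/5})$, let $\sigma$ generate $\Gal(M/K_\p)$, and let $x\in M$ have level $22$. By (R1), $\alpha_0=x^{\sigma-1}$ has level $23$, so it generates $M$ over $K_\p$. It has norm $1$, so its minimal polynomial $f_0$ has constant term $-1$. Choose a monic quintic $f\in\OO_K[X]$ with constant term $-1$ which is $\p$-adically close to $f_0$. By Krasner's lemma, $f$ has a root $\alpha\in M$ of level $23$, and $K_\p(\alpha)=M$. This root is an algebraic unit.

Put $L=K(\alpha,\sqrt\lambda)$. This field has degree $10$ over $K$ and has a single prime above $5$, with completion $M(\sqrt\lambda)$. It is a field of good reduction by Lemma~\ref{reduction}. We have $v_L(\lambda)=10$, so in $L$ the unit $u$ has level $20$ and $\alpha$ has level $46$.

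Suppose that $\Psi_L(P)=0$. By Proposition~\ref{criterion} and Kummer theory, $u=u'w^5$ for global units $u'$ and $w$ of $L$, with $u'$ of level at least $25$. Then $w^5$ has level $20$, hence $w$ has level $4$.

Now consider $L(\alpha^{1/5})/L$. It is unramified outside $5$, and $L$ is totally complex. So the unit $w$ is a local norm at every place not above $5$. By the product formula it is also a local norm at the remaining prime. By (R3), the break at this prime is $50-46=4$. By (R2), the local norm group contains $U_L^5$ but not $U_L^4$. As $U_L^4/U_L^5$ has order $5$, no element of level $4$ is a norm. This contradiction shows that $\Psi_L(P)\neq0$.

Finally, given finitely many such fields, let $\q\neq\p$ be a prime of $K$ which splits completely in all of them. By the Chinese remainder theorem we may also require that $f$ have an irreducible quadratic factor modulo $\q$. Then $\q$ does not split completely in $L$, so $L$ is a new field. \qed

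\end{document}
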